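# Determination of a Periodic Layer from a Single Wave and of Its Local Perturbation from a Single Moving Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the inverse scattering problem at one fixed frequency for a locally perturbed periodic layer on a sound-soft plane in $\mathbb R^d$, $d\ge2$. The refractive index is only assumed to be bounded. We show that a single radiated wave, measured on an arbitrarily small open part of a plane above the layer, determines the periodic refractive index. The source, the perturbation and the period lattice may all be unknown, and no absorption is needed. Source and perturbation have to decay at a quasi-analytic rate, and this condition on the source is optimal. One wave does not determine the perturbation. However, if the direct problem is well posed, the perturbation is determined by moving a single unknown source by whole periods.

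## 1. Introduction

A manufactured periodic structure may deviate from its design in every cell and may contain local defects. Moreover, the sources used to test it are rarely known exactly. This raises the question of what can be identified from few measurements at one frequency. We study it for the model
$$\Delta u+k^2n^2u=-f\ \text{ in }\mathbb R^d_+,\qquad u=0\ \text{ on }\{x_d=0\},\qquad n^2=n_p^2+q,\tag{1}$$
where $n_p^2$ describes a periodic layer and $q$ a local perturbation.

Konschin and Lechleiter [KoL19] showed that this problem is well posed if the layer absorbs. Their uniqueness theorem for boundary measurements is the result that we improve. It assumes that $d=3$, that $n_p^2\in C^2$ is known, and that $q\in C^2$ has compact support. It states that $q$ is determined by the traces, on a whole plane above the layer, of the fields generated by all sources in one periodic cell.

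The periodic index itself has been recovered from infinitely many known quasi-periodic incident fields, see [Kir95], [HYZ11]. Recently, Chen and Hu [CH26] treated real bi-periodic indices that do not depend on the height. Uniqueness for a defect in a known periodic Dirichlet curve is proved in [HK24], and a periodic surface is reconstructed numerically together with its defect in [LZ19]. There has also been much recent progress on the local Calderón problem [UW26], [Ope26], [Loc26], where again infinitely many known inputs are applied.

In this paper, we allow any dimension $d\ge2$, any wave number and bounded measurable coefficients, and we measure on an arbitrarily small open part of a plane. Our main result, Theorem 7, has three parts.

- **One wave determines $n_p^2$.** Neither $f$, nor $q$, nor the period lattice has to be known, and the layer may be lossless and carry guided waves.
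- **One moving source determines $n_p^2+q$.** An unknown source is shifted by periods, and only distant positions are needed.
- **Known sources in a small open set determine $n_p^2+q$.** This part contains the theorem of [KoL19].

The last two parts require the direct problem to be well posed. The first two parts are the new contribution: we know of no earlier result in which one wave at one frequency determines an arbitrary bounded periodic index. In view of the work on the local Calderón problem, we claim no priority for the third part or for the auxiliary Theorem 8.

The Bloch–Floquet transformed solution has square root singularities at the cut-off values ([Kir93], [KoL19]). Our main observation is that changing the sign of one root changes the solution by a multiple of a *source-free* solution. Hence the branching of the data reveals the medium independently of the source. Analyticity in the quasi-periodicity was used earlier to exclude flat bands [FK04] and to prove uniqueness for open waveguides [Fur19]. To conclude, we use complex geometrical optics [SU87] in a slab (compare [LU10], [Kia17]) and Isakov's reflection [Isa07]. For $d=2$ we use Bukhgeim's method [Buk08], [BIY15] with phases that are real on the plate, as in [IUY10].

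Section 2 treats the direct problem and its behavior at the cut-off values. In Section 3 we prove the uniqueness theorem and show its limits.

## 2. Direct Scattering Problem

### 2.1. Formulation of the problem

Fix $d\ge2$, $k>0$ and $R>R_0>0$. We write $x=(\underline x,x_d)$, $\Omega^R=\mathbb R^{d-1}\times(0,R)$ and $\Gamma^R=\mathbb R^{d-1}\times\{R\}$. The space $\tilde H^1(\Omega^R)$ consists of the $H^1$-functions that vanish on $\Gamma^0$. Let $\beta(\xi)=\sqrt{k^2-|\xi|^2}$ with nonnegative real and imaginary part, and let $T$ be the Fourier multiplier $i\beta$ on $\Gamma^R$.

We measure decay by a fixed sequence with
$$M_0=1,\qquad M_m^2\le M_{m-1}M_{m+1},\qquad m!\le M_m,\qquad M_{m+1}\le C^{m+1}M_m.\tag{2}$$
A function $F$ is *localized* if $\||\underline x|^mF\|_{L^2(\Omega^R)}\le C^{m+1}M_m$ for some $C$ and all $m\ge0$. A *source* is a localized function that vanishes for $x_d>R_0$. Since $R_0$ can be enlarged, sources may lie above the layer. Except in Proposition 14(a), we assume
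$$\sum_m M_m/M_{m+1}=\infty.\tag{3}$$
Compact support and exponential decay are always admissible. The choice $M_m=m!\log^m(m+e)$ also admits decay like $\exp(-|\underline x|/\log|\underline x|)$.

Let $\mathcal Q$ be the class of smooth functions of $\alpha\in\mathbb R^{d-1}$ that locally satisfy $|\partial^\nu h|\le C^{|\nu|+1}M_{|\nu|}$. It is an algebra and contains the real analytic functions. By the Denjoy–Carleman theorem [Hör90, Section 1.3], a function in $\mathcal Q$ that vanishes to infinite order at a point of a connected open set vanishes identically.

**Assumption 1.** The index $n_p^2\in L^\infty(\mathbb R^d_+)$ is periodic in $\underline x$ with respect to a lattice $L$ of full rank, and $\operatorname{Im}n_p^2\ge0$. The perturbation satisfies $\||\underline x|^mq\|_{L^\infty}\le C^{m+1}M_m$ for all $m\ge0$. For $x_d>R_0$ we have $n_p^2=1$ and $q=0$.

**Problem 1.** Given $f\in L^2(\Omega^R)$, find $u\in\tilde H^1(\Omega^R)$ such that, for all $v\in\tilde H^1(\Omega^R)$,
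$$a(u,v):=\int_{\Omega^R}(\nabla u\cdot\nabla v-k^2n^2uv)\,dx-\int_{\Gamma^R}u\,Tv\,dS=\int_{\Omega^R}fv\,dx.\tag{4}$$

The form $a$ is bilinear and symmetric. In the setting of [KoL19, Theorem 1], Problem 1 is uniquely solvable if $\operatorname{Im}n_p^2>0$ on an open set and $\operatorname{Im}q\ge0$. In lossless layers, guided waves may prevent solutions from decaying [KiL18]. We therefore admit a larger class, in which no condition is imposed on the guided part.

**Definition 1.** A solution $u\in H^1_{\rm loc}(\overline{\mathbb R^d_+})$ of (1) with a source $f$ is a *wave* if the following two conditions hold.

1. $(1+|\underline x|^2)^{-N}u\in\tilde H^1(\Omega^R)$ for some $N$.
2. Equation (4) holds for every $v$ such that $(1+|\underline x|^2)^Nv\in\tilde H^1(\Omega^R)$ for all $N$ and the Fourier transform of $v|_{\Gamma^R}$ vanishes near $|\xi|=k$.

Let $\hat u(\xi)=\int u(\underline x,R)e^{-i\xi\cdot\underline x}d\underline x$ in the sense of distributions. The wave is *visible* if the support of $\hat u$ has positive measure.

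Waves are real analytic for $x_d>R_0$. A solution of Problem 1 with a source, extended upwards by the angular spectrum representation, is a wave. It is visible exactly if its trace on $\Gamma^R$ is not zero. Finally, a wave for $n^2$ with source $f$ is a wave for $n_p^2$ with source $f+k^2qu$.

### 2.2. Quasi-periodic scattering near the cut-off set

Let $L^*=\{j:j\cdot L\subset2\pi\mathbb Z\}$ and $\mathbb T=\mathbb R^{d-1}/L$. Let $X$ consist of the functions in $H^1(\mathbb T\times(0,R))$ that vanish at $x_d=0$, and let $\gamma_jv$ be the $j$-th Fourier coefficient of $v(\cdot,R)$. Define $A(\alpha):X\to X'$ by
$$\langle A(\alpha)v,w\rangle=\frac1{|\mathbb T|}\int_{\mathbb T\times(0,R)}\big[(\nabla+i\alpha)v\cdot(\nabla-i\alpha)w-k^2n_p^2vw\big]dx-i\sum_{j\in L^*}\beta(\alpha+j)\,\gamma_jv\,\gamma_{-j}w.$$
By Gårding's inequality, $A(\alpha)$ is Fredholm of index zero. Its transpose is $A(-\alpha)$, and $A(\alpha+j)=e^{-ij\cdot\underline x}A(\alpha)e^{ij\cdot\underline x}$ for $j\in L^*$.

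Put $J(\alpha)=\{j\in L^*:|\alpha+j|=k\}$ and $\mathcal A=\{\alpha:J(\alpha)\neq\emptyset\}$. The components of $\mathbb R^{d-1}\setminus\mathcal A$ are called *chambers*. A point $\alpha$ is *ordinary* if $|J(\alpha)|\le1$ or $d=2$. An ordinary point has $|J(\alpha)|=2$ only in the *resonant case* $d=2$, $2k\in L^*$.

We first study sign changes of the roots. Let $\alpha_0\in\mathbb R^{d-1}$, and let $J$ be any set of points with $|\alpha_0+j|=k$, where $|J|\le1$ if $d\ge3$. The spheres $|\alpha+j|=k$, $j\in J$, cut a small ball $B$ around $\alpha_0$ into one or two connected *sides*. For $\sigma\in\{\pm1\}^J$ consider
$$h^\sigma(\alpha)=\sum_{E\subset J}h_E(\alpha)\prod_{j\in E}\sigma_j\beta(\alpha+j),\qquad h_E\in\mathcal Q(B).\tag{5}$$
We omit $\sigma$ if all signs are positive. If $|J|=2$, the *parity* of $\sigma$ on the side $\pm(\alpha-\alpha_0)>0$ is $\pm\prod\sigma_j$. Otherwise all parities are $1$.

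**Lemma 2.** *If $h^\sigma$ vanishes on a nonempty open subset of one side, then $h^{\sigma'}$ vanishes on every side on which $\sigma'$ has the same parity. In particular, if $h$ vanishes on all sides, so does every $h^\sigma$.*

*Proof.* On each side $h^\sigma$ belongs to $\mathcal Q$, so it vanishes on the whole side. This settles the case $J=\emptyset$.

Let $J=\{j\}$, and restrict to a line through $\alpha_0$ that is transversal to the sphere. On the half-line entering the given side, $\beta(\alpha+j)$ vanishes to order exactly $1/2$. Since $h_\emptyset=-\sigma_jh_J\beta(\alpha+j)$ there, both $h_\emptyset$ and $h_J$ vanish to infinite order along the line. So they vanish on all such lines, and hence on $B$.

Let $J=\{j,j'\}$ with $\alpha_0+j=k$ and $\alpha_0+j'=-k$. Put $s=\alpha-\alpha_0$, $\beta_j=\beta(\alpha+j)$ and $c=\sqrt{(2k-s)/(2k+s)}$. Then $\beta(\alpha+j')=\mp ic\beta_j$ for $\pm s>0$. With the parity $\epsilon$, we obtain
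$$h^\sigma=(h_\emptyset-i\epsilon c\beta_j^2h_J)+(h_{\{j\}}-i\epsilon c\,h_{\{j'\}})\,\sigma_j\beta_j.$$
The brackets belong to $\mathcal Q(B)$ and depend only on $\epsilon$. They vanish by the previous case. ∎

The next lemma passes from one chamber to all of them.

**Lemma 3.** *Suppose that a set $Z(I)\subset L^*$ is attached to every chamber $I$, with the following properties.*

1. *$Z(I+j)=Z(I)-j$ for $j\in L^*$.*
2. *If $I,I'$ lie on the two sides of an ordinary point $\alpha_0\in\mathcal A$, and if $|J(\alpha_0)|=1$ or $J(\alpha_0)\cap Z(I)\neq\emptyset$, then $Z(I)\subset Z(I')$.*
3. *$0\in Z(I)$ for some chamber $I$ with an ordinary boundary point on the sphere $|\alpha|=k$.*

*Then $Z(I)=L^*$ for every $I$.*

*Proof.* Outside the resonant case, any two chambers are joined by a path that crosses $\mathcal A$ finitely often, at points with $|J|=1$. Indeed, for $d\ge3$ the other points of $\mathcal A$ form a set of codimension at least two. So all $Z(I)$ coincide, and this common set is nonempty and invariant under $L^*$.

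In the resonant case $\mathcal A=k+L^*$, and neighboring chambers differ by a generator $j_0$ of $L^*$. At the point in property 3, we apply property 2 in both directions. This gives $Z(I)=Z(I')=Z(I)\pm j_0$, so $Z(I)=L^*$. All other chambers are translates of $I$. ∎

Near an ordinary point $\alpha_0$, replace the roots $\beta(\alpha+j)$, $j\in J(\alpha_0)$, by independent variables $t_j$. This gives an operator $A(\alpha,t)$ that is analytic near $(\alpha_0,0)$. Let $A^\sigma(\alpha)$ be its value at $t_j=\sigma_j\beta(\alpha+j)$. Under this substitution every analytic function of $(\alpha,t)$ takes the form (5) with analytic coefficients, because $t_j^2$ becomes a polynomial in $\alpha$.

**Lemma 4.** *The open set $\mathcal R=\{\alpha\notin\mathcal A:A(\alpha)\text{ is invertible}\}$ has full measure. Near each ordinary point there is an analytic function $N\not\equiv0$ such that, wherever $N\neq0$, all $A^\sigma$ are invertible and $N(A^\sigma)^{-1}$ has the form (5) with analytic operator coefficients.*

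*Proof.* For finite $Y\subset L^*$, let $\kappa_Y(\alpha)$ be the dimension of $\{v\in\ker A(\alpha):\gamma_jv=0\text{ for }j\in Y\}$. This space does not depend on the roots with $j\in Y$. By Lyapunov–Schmidt reduction, near an ordinary point $\kappa_Y$ is the nullity of a matrix whose minors have the form (5) with analytic coefficients and $J=J(\alpha_0)\setminus Y$.

Hence $\kappa_Y$ equals a constant $\kappa_Y(I)$ almost everywhere in each chamber. By Lemma 2, neighboring chambers satisfy $\kappa_Y(I)=\kappa_Y(I')$ if $|J(\alpha_0)\setminus Y|\le1$. They always satisfy $\kappa_\emptyset(I)=\kappa_\emptyset(I')$, which follows by translation in the resonant case.

Let $Z(I)$ be the set of all $j$ for which $\gamma_j$ annihilates $\ker A(\alpha)$ for almost all $\alpha\in I$. Then $Y\subset Z(I)$ is equivalent to $\kappa_Y(I)=\kappa_\emptyset(I)$. This yields property 2 of Lemma 3, and property 1 is clear. If $A(\alpha)v=0$, the imaginary part of $\langle A(\alpha)v,\bar v\rangle$ shows that $\gamma_0v=0$ for $|\alpha|<k$. This is property 3.

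So for almost all $\alpha$, the elements of $\ker A(\alpha)$ have zero Cauchy data at $x_d=R$. They vanish by unique continuation, which proves the first claim.

The same reduction and Cramer's rule give $A(\alpha,t)^{-1}=C(\alpha,t)/D(\alpha,t)$, where $C$ and the scalar $D$ are analytic and $A$ is invertible exactly where $D\neq0$. No $D^\sigma$ vanishes on an open set, since otherwise Lemma 2 would make $A(\alpha)$ singular on a whole side. The product $N=\prod_\sigma D^\sigma$ is even in each root, hence analytic in $\alpha$, and it has the required properties. ∎

### 2.3. Waves radiated by localized sources

The Bloch–Floquet transform
$$F_\alpha(x)=|\mathbb T|\sum_{\ell\in L}F(\underline x+\ell,x_d)\,e^{-i\alpha\cdot(\underline x+\ell)}$$
of a localized function is of class $\mathcal Q$ in $\alpha$, with values in $L^2(\mathbb T\times(0,R))$. We regard it as an element of $X'$ through $\langle F_\alpha,w\rangle=|\mathbb T|^{-1}\int F_\alpha w$. For $\alpha\in\mathcal R$ put
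$$U_F(\alpha)=A(\alpha)^{-1}F_\alpha,\qquad\rho_F=\gamma_0U_F,\qquad p(\alpha)=A(\alpha)^{-1}\gamma_0,\qquad\Psi_\alpha=e^{i\alpha\cdot\underline x}p(\alpha).$$
The function $\Psi_\alpha$ solves $(\Delta+k^2n_p^2)\Psi_\alpha=0$, with $\partial_d\Psi_\alpha-T\Psi_\alpha=e^{i\alpha\cdot\underline x}$ on $\Gamma^R$. Translation and transposition give
$$\rho_F(\alpha+j)=\gamma_jU_F(\alpha),\qquad\rho_F(-\alpha)=\langle F_{-\alpha},p(\alpha)\rangle=\int_{\Omega^R}F\Psi_\alpha\,dx.\tag{6}$$
We call $F$ *radiating* for $n_p^2$ if $\rho_F\not\equiv0$. By (6) and unique continuation, all sources supported in a given ball are radiating, except for those in a proper closed subspace.

**Lemma 5.** *If $u$ is a wave for $n_p^2$ with source $F$, then $\hat u=\rho_F$ on $\mathcal R$. In particular, $u$ is visible if and only if $F$ is radiating.*

*Proof.* For $\chi\in C_0^\infty(\mathcal R)$ put $v=\int\chi(\alpha)\Psi_\alpha\,d\alpha$. Integration by parts in $\alpha$ shows that $v$ decreases rapidly. The Fourier transform of its trace is supported in $\operatorname{supp}\chi+L^*$, so $v$ is admissible in Definition 1. Green's formula gives $a(u,v)=\langle\hat u(-\cdot),\chi\rangle$, while $\int Fv=\int\chi(\alpha)\rho_F(-\alpha)\,d\alpha$ by (6). ∎

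Near an ordinary point with $|\alpha_0|=k$, we mark by $\flat$ the change of sign of the single root $\beta(\alpha)$. Then $A^\flat=A+2i\beta(\alpha)\gamma_0\otimes\gamma_0$. With $U_F^\flat=(A^\flat)^{-1}F_\alpha$ and $\rho_F^\flat=\gamma_0U_F^\flat$, this gives the basic identity
$$U_F(\alpha)-U_F^\flat(\alpha)=2i\beta(\alpha)\,\rho_F^\flat(\alpha)\,p(\alpha).\tag{7}$$
The source enters the right-hand side only through a scalar factor. Note also that $\rho_F^\flat(\alpha)=0$ implies $\rho_F(\alpha)=0$.

**Theorem 6.** *Let $F$ and $G$ be localized.*

*(a) Let $I$ be a chamber with an ordinary boundary point on $|\alpha|=k$. If $\rho_F$ vanishes on a nonempty open subset of $I\cap\mathcal R$, then $\rho_F\equiv0$.*

*(b) Let $v$ solve Problem 1 for $n_p^2$ with right-hand side $G$, and put $c_\ell=\int F(\underline x-\ell,x_d)v(x)\,dx$. If $|\ell|^m|c_\ell|\le C^{m+1}M_m$ for all $\ell\in L$ and all $m$, then $\rho_F\equiv0$ or $\rho_G\equiv0$.*

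*Proof.* (a) By Lemma 4, the functions $N\gamma_jU_F^\sigma$ have the form (5) near every ordinary point. So if $\gamma_jU_F$ vanishes on an open subset of a chamber, it vanishes almost everywhere in that chamber. Let $Z(I)$ be the set of these $j$. Properties 1 and 3 of Lemma 3 hold, and for $|J(\alpha_0)|=1$ property 2 follows from Lemma 2.

Suppose now that $j'\in J(\alpha_0)\cap Z(I)$. Since $\gamma_{j'}U_F=0$ on $I$, changing the sign of $\beta(\alpha+j')$ does not change $U_F$ there. For $j\in Z(I)$, the function $N\gamma_jU_F^\sigma$ thus vanishes on one side for both parities. By Lemma 2, $j\in Z(I')$. Lemma 3 now gives the claim.

(b) The Bloch–Floquet transform of $v$ equals $U_G$ almost everywhere. Hence
$$\langle F_{-\alpha},U_G(\alpha)\rangle=|\mathbb T|\sum_\ell c_\ell e^{-i\alpha\cdot\ell},$$
and the right-hand side is of class $\mathcal Q$. Near an ordinary point with $|\alpha_0|=k$, we multiply by $N$ and apply Lemma 2. The identity then also holds with $U_G^\flat$ in place of $U_G$.

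Subtracting the two identities and using (6) and (7), we obtain $\rho_G^\flat(\alpha)\rho_F(-\alpha)=0$. So $\rho_F(-\cdot)$ or $\rho_G$ vanishes on an open subset of a side, and (a) applies. ∎

## 3. The Inverse Problem

In this section $\Sigma\subset\Gamma^R$ is a nonempty relatively open set. The indices $n_i^2=n_{p,i}^2+q_i$, $i=1,2$, satisfy Assumption 1 with lattices $L_i$ that need not be related. If Problem 1 is uniquely solvable for $n_i^2$ and all right-hand sides, the measurement operator $\mathcal S_i$ maps $f$ to the trace of the solution on $\Sigma$.

**Theorem 7.** *Let $d\ge2$ and $k>0$.*

*(a) For $i=1,2$, let $u_i$ be a wave for $n_i^2$ with some source $f_i$. If $u_1$ is visible and $u_1=u_2$ on $\Sigma$, then $n_{p,1}^2=n_{p,2}^2$.*

*For (b) and (c), assume that Problem 1 is uniquely solvable for both indices.*

*(b) Let $f_1,f_2$ be sources, and let $f_1$ be radiating for $n_{p,1}^2$. If*
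$$\mathcal S_1\big(f_1(\cdot-\ell)\big)=\mathcal S_2\big(f_2(\cdot-\ell)\big)\quad\text{for all but finitely many }\ell\in L_1,$$
*then $n_1^2=n_2^2$.*

*(c) Let $O\subset\Omega^{R_0}$ be a bounded open set that meets the component of $\Omega^R\setminus\operatorname{supp}(q_1-q_2)$ adjacent to $\Gamma^R$. If $\mathcal S_1f=\mathcal S_2f$ for all $f\in L^2(O)$, then $n_1^2=n_2^2$.*

In (b), $L_1$ can be any lattice of periods, however sparse. The theorem of [KoL19] is the case of (c) in which $O$ is a periodic cell and $\Sigma=\Gamma^R$.

### 3.1. Products of solutions in a layer

We extend potentials evenly in $x_d$, and write $S_h=\mathbb R^{d-1}\times(-h,h)$ and $S=S_{R+2}$. Let $\mathcal W(V)$ consist of the solutions of $(\Delta+V)w=0$ in $S_{R+1}$ that are odd in $x_d$ and satisfy $e^{|\underline x|}w\in L^2(S_{R+1})$. By interior estimates, these functions decay exponentially in $\tilde H^1(\Omega^R)$.

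**Theorem 8.** *Let $V_1=k^2n^2$ with $n^2$ as in Assumption 1. Let $V_2\in L^\infty(\mathbb R^d_+)$ be such that $Q=V_1-V_2$ vanishes for $x_d>R_0$. If*
$$\int_{\Omega^R}Qw_1w_2\,dx=0\quad\text{for all }w_i\in\mathcal W(V_i),\tag{8}$$
*then $Q=0$.*

The proof consists of four lemmas.

**Lemma 9.** *Let $V\in L^\infty(S_h)$, and let $\varphi=\varphi(\underline x)$ be real and Lipschitz. If $e^{-\varphi}g\in L^2(S_h)$, then $(\Delta+V)u=g$ has a solution in $S_h$ with $\|e^{-\varphi}u\|_{L^2}\le C\|e^{-\varphi}g\|_{L^2}$. The constant depends only on $d$, $h$, $\|V\|_\infty$ and the Lipschitz constant. For linear $\varphi$ it is independent of $\varphi$.*

*Proof.* By the Hahn–Banach theorem it suffices to show $\|w\|\le C\|e^\varphi(\Delta+V)e^{-\varphi}w\|$ for $w\in C_0^\infty(S_h)$. Put $\|w\|_K=\|e^{Kx_d^2/2}w\|_{L^2}$. In one dimension, integration by parts gives Treves' inequality $\|(\partial_d-\nu)w\|_K^2\ge K\|w\|_K^2$ for all $\nu\in\mathbb C$. Applying it to both factors of $\partial_d^2-\nu^2$, we find
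$$K\|w\|_K\le\|(\partial_d^2-\nu^2)w\|_K,\qquad K^{1/2}|\nu|\,\|w\|_K\le\|(\partial_d^2-\nu^2)w\|_K.$$

For linear $\varphi$, the Fourier transform in $\underline x$ turns $e^\varphi\Delta e^{-\varphi}$ into $\partial_d^2-\nu^2$ with complex $\nu$, and we take $K=\|V\|_\infty+1$.

In general, we mollify $\varphi$, which changes it by a bounded amount and makes $\Delta\varphi$ bounded. The choice $\nu=|\xi|$ gives $K\|w\|_K+K^{1/2}\|\nabla_{\underline x}w\|_K\le2\|\Delta w\|_K$. For large $K$, this absorbs $V$ and the lower order terms of $e^\varphi\Delta e^{-\varphi}$. ∎

We write $u^*(\underline x,x_d)=u(\underline x,-x_d)$.

**Lemma 10.** *Assume (8). Let $(\Delta+V_i)u_i=0$ in $S$, with $e^{-\varphi}u_1,\,e^{\varphi}u_2\in L^2(S)$ for a linear function $\varphi(\underline x)$. Then*
$$\int_SQu_1u_2\,dx=\int_SQu_1u_2^*\,dx.\tag{9}$$

*Proof.* Put $u=u_1-u_1^*$. Let $\chi_m(\underline x)$ be cut-off functions with uniformly bounded derivatives, equal to one for $|\underline x|\le m$ and to zero for $|\underline x|\ge m+1$. By Caccioppoli's inequality, $g_m=[\Delta,\chi_m]u$ satisfies $e^{-\varphi}g_m\to0$ in $L^2(S_{R+1})$.

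Solve $(\Delta+V_1)v_m=g_m$ in $S_{R+1}$ by Lemma 9 with the weight
$$\varphi_m=\varphi-(|\nabla\varphi|+1)(|\underline x|-m-1)_+,$$
and take the odd part. We have $\varphi_m\le\varphi$, with equality on $\operatorname{supp}g_m$, and $\varphi_m\le C_m-|\underline x|$. Therefore $\chi_mu-v_m\in\mathcal W(V_1)$ converges to $u$ in $e^\varphi L^2(S_{R+1})$.

We approximate $u_2-u_2^*$ in $e^{-\varphi}L^2$ in the same way. Then (8) gives $\int Q(u_1-u_1^*)(u_2-u_2^*)=0$, which is (9) because $Q$ is even. ∎

**Lemma 11.** *Theorem 8 holds for $d\ge3$.*

*Proof. Step 1: $Q$ depends only on $x_d$.* For a unit vector $\theta\in\mathbb R^{d-1}$, put $z=\theta\cdot\underline x+ix_d$ and $D=\theta\cdot\nabla_{\underline x}+i\partial_d$, so that $e^{-\tau z}\Delta e^{\tau z}=\Delta+2\tau D$. For $\hat h\in C_0^\infty(\mathbb R^{d-1})$, let $b_h$ have the partial Fourier transform $\hat h(\xi)e^{-x_d\theta\cdot\xi}$. Then $Db_h=0$.

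Approximate $F=(\Delta+V_i)b_h$ in $L^2(S)$ up to $\varepsilon$ by a function $F_\varepsilon$ whose partial Fourier transform is smooth with compact support. Solving an ordinary differential equation in $x_d$, we find $c\in H^2(S)$ with $2Dc=-F_\varepsilon$. Then
$$(\Delta+2\tau D+V_i)(b_h+c/\tau)=F-F_\varepsilon+\tau^{-1}(\Delta+V_i)c.$$
Lemma 9 removes this error with a constant independent of $\tau$. So there are solutions $e^{\tau z}(b_h+r_\tau)$ with $r_\tau\to0$ in $L^2(S)$ as $\tau\to\pm\infty$.

Insert two such solutions with opposite $\tau$ into (9). The right-hand side contains the factor $e^{2i\tau x_d}$ and tends to zero, so $\int Qb_hb_{h'}=0$. Choosing $h'=h_0(\varepsilon\,\cdot)$ with $h_0(0)=1$ and letting $\varepsilon\to0$ gives $\int_SQb_h=0$ for all $h$ and $\theta$.

Now let $\hat h$ be supported in $|\xi|>\delta$, and let $\eta\in C_0^\infty(-\delta,\delta)$. We apply the last identity with $\hat h$ replaced by
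$$\hat h(\xi)\,\eta(\theta\cdot\xi)\,|\xi|\,\big(1-(\theta\cdot\xi)^2/|\xi|^2\big)^{(4-d)/2},$$
and integrate over $\theta$. The substitution $s=\theta\cdot\xi$ yields
$$\int\eta(s)\int_SQ(x)h(\underline x)e^{-sx_d}\,dx\,ds=0.$$
The inner integral is entire in $s$, so it vanishes identically. Hence $\int Qh\,d\underline x=0$ for almost all $x_d$. The partial Fourier transform of $Q$ is thus supported at $\xi=0$. Since $Q$ is bounded, $Q=Q(x_d)$.

*Step 2: $Q=0$.* By Step 1, we can write $V_i=P_i(x_d)+W+k^2q$, where $W$ is periodic with horizontal mean zero and $P_1-P_2=Q$. For $\lambda>0$, let $\phi_i$ be the odd solution of $\phi_i''+P_i\phi_i=\lambda\phi_i$ with $\phi_i'(0)=1$. Choose orthonormal vectors $\theta,\theta'$ with $\theta\cdot j\neq0$ for all $j\in L^*\setminus\{0\}$. Put $\zeta=\tau\theta+i\sqrt{\tau^2+\lambda}\,\theta'$, so that $\zeta\cdot\zeta=-\lambda$.

Approximate $W\phi_1$ in $L^2$ of a cell up to $\varepsilon$ by a finite sum $\sum_{j\neq0}g_j(x_d)e^{ij\cdot\underline x}$. Solve
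$$c_j''+(2i\zeta\cdot j-|j|^2-\lambda)c_j=-g_j,\qquad c_j(\pm(R+2))=0.$$
Testing with $\bar c_j$ and taking imaginary parts gives $\|c_j\|\le\|g_j\|/|2\tau\theta\cdot j|$. Let $\chi_s=s^{-(d-1)/2}\chi(\underline x/s)$, where $\chi\in C_0^\infty$ is real and has $L^2$-norm one. We fix $\tau$ large, and then $s$ large. Then
$$e^{\zeta\cdot\underline x}\chi_s\Big(\phi_1+\sum c_je^{ij\cdot\underline x}\Big)$$
solves the equation for $V_1$ up to an error $O(\varepsilon)$ in $e^{\tau\theta\cdot\underline x}L^2(S)$. Here we use that the terms containing $q$ or derivatives of $\chi_s$ tend to zero as $s\to\infty$.

Lemma 9 gives an exact solution $e^{\zeta\cdot\underline x}(\chi_s\phi_1+r_1)$ with $\|r_1\|\le C\varepsilon$. In the same way we obtain $e^{-\zeta\cdot\underline x}(\chi_s\phi_2+r_2)$ for $V_2$. By (9), $\int_0^{R_0}Q\phi_1\phi_2\,dx_d=0$.

So the Wronskian of $\phi_1$ and $\phi_2$ vanishes at $R_0$ for all $\lambda>0$, and by analyticity for all $\lambda\in\mathbb C$. By the Borg–Marchenko theorem, a bounded, possibly complex potential on $(0,R_0)$ is determined by its Weyl function $\lambda\mapsto\phi'(R_0)/\phi(R_0)$, see [BPW02]. Hence $P_1=P_2$. ∎

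**Lemma 12.** *Theorem 8 holds for $d=2$.*

*Proof.* After a dilation, $S=\{z=x_1+ix_2:|x_2|<1\}$. For $z_0=s+it$ in a fixed compact subset of $\mathbb R\times(0,1)$, put
$$\Phi(z)=z-\cos^2t\,\tanh(z-s),\qquad\psi=\psi_{z_0}=\operatorname{Im}\Phi.$$
On $S_{3/2}$, the function $\Phi-z$ and all its derivatives are bounded, and $\Phi(\bar z)=\overline{\Phi(z)}$. The only critical points there are $z_0$ and $\bar z_0$, and $|\Phi'|\ge c\min(1,|z-z_0|,|z-\bar z_0|)$. All operator bounds below are uniform in $z_0$.

*Step 1: solutions.* Let $\mathcal C$ be convolution with $e^{-z^2}/(\pi z)$, and $\bar{\mathcal C}$ convolution with the conjugate kernel. These kernels are fundamental solutions of $\bar\partial$ and $\partial$ that decay rapidly in horizontal strips. So on $S_{3/2}$ both operators map $L^p$ to $W^{1,p}$ for $1<p<\infty$, and $L^{4/3}$ to $L^2$. Choose $\chi(x_2)\in C_0^\infty(-3/2,3/2)$ equal to one on $[-1,1]$. For $f\in L^2(S)$, extended by zero, put
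$$\mathcal G_\tau f=-\tfrac14\,\mathcal C\big(\chi e^{-2i\tau\psi}\bar{\mathcal C}(e^{2i\tau\psi}f)\big).$$
Then $e^{-\tau\Phi}\Delta(e^{\tau\Phi}\mathcal G_\tau f)=-f$ in $S$. We claim that for large $|\tau|$
$$\|\mathcal G_\tau f\|_{L^2(S)}\le C|\tau|^{-5/8}\|f\|_{L^2(S)}.\tag{10}$$

Let $\|f\|=1$. Then $h=\chi\bar{\mathcal C}(e^{2i\tau\psi}f)$ is bounded in $H^1$, and hence in $L^8$. With a smooth cut-off, split $h=h_0+h_1$, where $h_0$ is supported within distance $2\delta$ of the critical points and $h_1$ vanishes within distance $\delta$. We have $\|h_0\|_{L^{4/3}}\le C\delta^{5/4}$ and
$$\tau\,\mathcal C(e^{-2i\tau\psi}h_1)=e^{-2i\tau\psi}h_1/\overline{\Phi'}-\mathcal C\big(e^{-2i\tau\psi}\bar\partial(h_1/\overline{\Phi'})\big).\tag{11}$$
By Hölder's inequality, $h_1/\overline{\Phi'}$ is $O(\delta^{-1/4})$ in $L^2$, and its derivative is $O(\delta^{-3/4})$ in $L^{4/3}+L^2$. The choice $\delta=|\tau|^{-1/2}$ proves (10).

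Put $b=e^{-z^2}$. For large $\tau$, the Neumann series solves $m_1=b+\mathcal G_\tau(V_1m_1)$ and $m_2=b+\mathcal G_{-\tau}(V_2m_2)$. Then $e^{\tau\Phi}m_1$ and $e^{-\tau\Phi}m_2$ are admissible in Lemma 10 with $\varphi=\tau x_1$.

*Step 2: first order terms.* We have
$$\Big|\int\chi e^{-2i\tau\psi}h\Big|\le C|\tau|^{-1}\big(\|h\|_{W^{1,1}(S_{3/2})}+\|h\|_{W^{1,4}(S_{3/2})}\big).$$
To see this, subtract multiples of two smooth bump functions, to which stationary phase applies, so that $h$ vanishes at the critical points. Since $W^{1,4}\subset C^{1/2}$, we then have $\chi h/\overline{\Phi'}\in W^{1,1}$ and can integrate by parts once.

It follows that the bilinear forms
$$\mathcal I_\tau(f,g)=\tau\int_Sg\,\mathcal G_\tau f=\frac\tau4\int\chi e^{-2i\tau\psi}(\mathcal Cg)\,\bar{\mathcal C}(e^{2i\tau\psi}f),\qquad\mathcal J_\tau(f,g)=\mathcal I_\tau(f,e^{2i\tau\psi}g)$$
are uniformly bounded on $L^2(S)\cap L^4(S)$. For $f,g\in C_0^\infty(S\setminus\{z_0,\bar z_0\})$, repeated integration by parts as in (11) gives
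$$\tau\bar{\mathcal C}(e^{2i\tau\psi}f)=e^{2i\tau\psi}f/\Phi'+O(1/\tau),\qquad\mathcal C(e^{2i\tau\psi}g)=O(1/\tau)\quad\text{in }L^2.$$
By density, $\mathcal I_\tau(f,g)$ converges and $\mathcal J_\tau(f,g)\to0$ as $\tau\to\pm\infty$, for all $f,g\in L^2\cap L^4$.

*Step 3: conclusion.* Identity (9) reads $\int Qm_1m_2=\int Qe^{2i\tau\psi}m_1m_2^*$. Expanding it with (10), we obtain
$$\begin{aligned}\tau\int_SQ|b|^2e^{2i\tau\psi}={}&\tau\int_SQb^2+\mathcal I_\tau(V_1b,Qb)-\mathcal I_{-\tau}(V_2b,Qb)\\&-\mathcal J_\tau(V_1b,Q\bar b)+\mathcal J_{-\tau}(V_2b,Q\bar b)+O(\tau^{-1/4}).\end{aligned}$$
Division by $\tau$ and the Riemann–Lebesgue lemma show that $\int Qb^2=0$. So the left-hand side is bounded uniformly in $z_0$ and converges for each $z_0$.

We multiply it by $\eta(z_0)e^{-2i\tau\psi_{z_0}(z_0)}$, where $\eta\in C_0^\infty(\mathbb R\times(0,1))$, and integrate over $z_0$. The phase $\psi_{z_0}(z_0)=t-\sin t\cos t$ has no critical point, so the result tends to zero. That is,
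$$\int_SQ|b|^2K_\tau\,dx\to0,\qquad K_\tau(z)=\tau\int\eta\,e^{2i\tau\Theta}\,ds\,dt,\qquad\Theta=\psi_{z_0}(z)-\psi_{z_0}(z_0).$$
With $g=\operatorname{Im}\tanh(z-s)=\sin2x_2/(\cosh2(x_1-s)+\cos2x_2)$, we have
$$\partial_s\Theta=-\cos^2t\;\partial_sg,\qquad\partial_t\Theta=(g-\tan t)\sin2t.$$
The only possible critical point is $z_0=z$. There $\Theta=0$, and the Hessian is $\operatorname{diag}(2\tan t,-2\tan t)$. For large $|x_1|$, the derivative $\partial_t\Theta$ is bounded away from zero.

By stationary phase [Hör90, Section 7.7], $K_\tau$ is uniformly bounded on $S$ and converges pointwise to $\frac\pi2\eta(z)\cot x_2$. Hence $\int Q|b|^2\eta\cot x_2\,dx=0$ for all $\eta$, and $Q=0$. ∎

### 3.2. Uniqueness of the inverse problem

By analyticity, waves that agree on $\Sigma$ agree on $\Gamma^R$.

*Proof of Theorem 7(a).* We give an index $i$ to the objects of Section 2 that belong to $n_{p,i}^2$ and the source $f_i+k^2q_iu_i$. By Lemma 5, $\rho_1=\rho_2$ almost everywhere, and $\rho_1\not\equiv0$.

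*Step 1: elimination of the sources.* The set $\Lambda=L_1^*+L_2^*$ is countable. If $d\ge3$, we can therefore choose $\alpha_0$ with $|\alpha_0|=k$ and $|\alpha_0+j|\neq k$ for all $j\in\Lambda\setminus\{0\}$, and we put $J=\{0\}$. If $d=2$, we take $\alpha_0=k$ and $J=\{0,-2k\}$.

Fix $j\in\Lambda$. The point $\alpha_0+j$ is ordinary for both lattices. By Lemma 4, the difference $\rho_1(\alpha+j)-\rho_2(\alpha+j)$ has the form (5) near $\alpha_0$ once the analytic denominators are cleared. It vanishes on both sides. By Lemma 2, it still vanishes after we change the sign of $\beta(\alpha)$.

If $j\notin L_i^*$, this root does not occur in $\rho_i(\alpha+j)$. If $j\in L_i^*$, the effect of the sign change is given by (6) and (7). Put $r_{i,j}=\gamma_jp_i$ for $j\in L_i^*$, and $r_{i,j}=0$ otherwise. In both cases, the sign change subtracts
$$2i\beta(\alpha)\,\rho_i^\flat(\alpha)\,r_{i,j}(\alpha)$$
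from $\rho_i(\alpha+j)$. The case $j=0$ shows that $\rho_1^\flat=\rho_2^\flat$. Therefore
$$\rho_1^\flat\,(r_{1,j}-r_{2,j})=0\quad\text{almost everywhere near }\alpha_0.$$
By Theorem 6(a), $\rho_1$ is nonzero on a dense open subset of a neighborhood of $\alpha_0$. By (7), the same holds for $\rho_1^\flat$. So $r_{1,j}=r_{2,j}$ near $\alpha_0$.

Let $B^-$ be one side of a small ball around $\alpha_0$ on which Lemma 4 holds for both indices. The functions $N_ir_{i,j}$ are analytic on $B^-$ for all $j$. Hence $r_{1,j}=r_{2,j}$ on $B^-\cap\mathcal R_1\cap\mathcal R_2$ for all $j\in\Lambda$ simultaneously. For these $\alpha$, the source-free solutions $\Psi_{1,\alpha}$ and $\Psi_{2,\alpha}$ have the same trace on $\Gamma^R$. By their boundary condition, they also have the same normal derivative.

*Step 2: orthogonality.* Let $V_i=k^2n_{p,i}^2$ and $w_i\in\mathcal W(V_i)$. The function $G=(V_1-V_2)w_2$ is localized. Green's formula for $\Psi_{1,\alpha}-\Psi_{2,\alpha}$ and $w_2$ gives $\int G\Psi_{1,\alpha}=0$ for the values of $\alpha$ from Step 1. By (6) and Theorem 6(a), $\rho_G\equiv0$ in the first medium.

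Thus $U_G(\alpha)$ has zero trace at $x_d=R$ for all $\alpha\in\mathcal R_1$. Since $(w_1)_{-\alpha}$ solves the transposed homogeneous equation in the cell,
$$\langle G_\alpha,(w_1)_{-\alpha}\rangle=\langle A_1(\alpha)U_G(\alpha),(w_1)_{-\alpha}\rangle=0.$$
Integration over a cell of $L_1^*$ and Parseval's identity give $\int Gw_1=0$. This is (8), and Theorem 8 yields $V_1=V_2$. ∎

*Proof of Theorem 7(b) and (c).* Now let $V_i=k^2n_i^2$. Suppose that $u_i$ solves Problem 1 for $n_i^2$ with right-hand side $g_i$, and that $u_1=u_2$ on $\Gamma^R$. Testing both equations with $w_2\in\mathcal W(V_2)$ gives
$$\int(V_1-V_2)u_1w_2=\int(g_2-g_1)w_2.$$
Let $v$ solve Problem 1 for $n_1^2$ with right-hand side $G=(V_1-V_2)w_2$. By the symmetry of $a$, the last identity becomes
$$\int g_1v=\int(g_2-g_1)w_2.\tag{12}$$
It suffices to show that $v=0$ on $\Gamma^R$. Indeed, testing with $w_1\in\mathcal W(V_1)$ then gives $\int Gw_1=0$, and Theorem 8 applies.

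(b) Take $g_i=f_i(\cdot-\ell)$ in (12). The functions $f_i$ and $w_2$ are localized, and $|\ell|^m\le2^m(|\underline x-\ell|^m+|\underline x|^m)$. So the numbers $c_\ell=\int f_1(\cdot-\ell)v$ satisfy the bound in Theorem 6(b); the finitely many exceptional $\ell$ only change the constant.

The function $v$ solves Problem 1 for $n_{p,1}^2$ with the source $G+k^2q_1v$. Since $f_1$ is radiating, Theorem 6(b) shows that this source is not. By Lemma 5, $v=0$ on $\Gamma^R$.

(c) Theorem 8 implies that $\mathcal W(V_1)$ contains some $w\neq0$. By unique continuation, $w$ does not vanish identically on $O$. The source $f=\bar w\,1_O$ has $\int fw\neq0$, so its solution has nonzero trace on $\Gamma^R$. Part (a) now gives $n_{p,1}^2=n_{p,2}^2$.

Hence $G$ is supported in $\operatorname{supp}(q_1-q_2)$. Taking $g_1=g_2\in L^2(O)$ in (12) shows that $v=0$ in $O$. By unique continuation, $v$ vanishes near $\Gamma^R$. ∎

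**Remark 13.** For $d\ge3$, part (a) does not need near field data. It suffices that $\hat u_1=\hat u_2$ on some nonempty open set, for instance on a small set of propagating directions. By Lemmas 2 and 4, the identity $\rho_1=\rho_2$ passes through every point that lies on at most one of the spheres forming $\mathcal A_1\cup\mathcal A_2$. It therefore holds almost everywhere, and the proof used the data only through this identity.

### 3.3. Limits of uniqueness

Finally, we show that Theorem 7(a) fails for every decay class that violates (3), and that its conclusion cannot be extended to the perturbation.

**Proposition 14.** *(a) Suppose that $(M_m)$ satisfies (2) but not (3). Then any two periodic indices as in Assumption 1 have a common visible wave in $\tilde H^1(\Omega^R)$, radiated by localized sources. This includes the decay rates $\exp(-c|\underline x|^\gamma)$, $0<\gamma<1$.*

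*(b) Let $u$ be a wave for $n^2$ with source $f$. Suppose that on some ball in $\Omega^{R_0}$ we have $f=0$ and $u\not\equiv0$. Then $q$ can be changed in this ball so that the new medium has a wave with the same source and the same trace on $\Gamma^R$.*

*Proof.* (a) By the Denjoy–Carleman theorem, there is a nonzero $h\in\mathcal Q$ with compact support in $|\xi|<k$. Let $\chi$ be smooth, with $\chi=0$ near $0$ and $\chi=1$ on $[R_0,\infty)$. Let $u$ have the partial Fourier transform $\chi(x_d)h(\xi)e^{i\beta(\xi)x_d}$.

Since $\beta$ is analytic near $\operatorname{supp}h$, Plancherel's theorem shows that $u$ and $\Delta u$ are localized. Thus $f_i=-(\Delta+k^2n_{p,i}^2)u$ is a source, and $u$ solves Problem 1 for both indices. The stated rates correspond to $M_m=(m!)^{1/\gamma}$.

(b) The function $u$ is continuous in the ball, so it is bounded away from zero on a smaller ball. Let $0\neq\phi\in C_0^\infty$ be supported there. For small $\varepsilon\neq0$, the function $u+\varepsilon\phi$ is a wave with source $f$ for the index
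$$n^2-\frac{\varepsilon(\Delta+k^2n^2)\phi}{k^2(u+\varepsilon\phi)}.$$
This index differs from $n^2$ by unique continuation. ∎
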